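\documentclass[10pt, reqno]{amsart}
\usepackage{fullpage, amsmath, amsthm, amssymb, hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}
\newtheorem{chunk}[equation]{}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\K}{\mathsf{K}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\y}{\mathsf{y}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\Db}{\mathsf{D}^{\mathrm{b}}}
\newcommand{\ev}{\mathrm{ev}}
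\newcommand{\odd}{\mathrm{odd}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\fmod}{\mathsf{mod}}
\DeclareMathOperator{\coh}{\mathsf{coh}}
\DeclareMathOperator{\thick}{\mathsf{thick}}
\DeclareMathOperator{\Filt}{\mathsf{Filt}}
\DeclareMathOperator{\St}{\mathsf{St}}

\title{Kernels of rank functions: stability, tameness and complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which thick subcategories are intersections of kernels of rank functions in the bounded derived category of any finite dimensional hereditary algebra or smooth projective curve over an algebraically closed field, including the wild ones. They are parametrised by the closed subsets of a new topology on the stable objects. We then prove three dichotomies. For a hereditary algebra, every thick subcategory is radical in the sense of the shift-spectrum if and only if the algebra is not wild. For a smooth projective variety, rank functions detect all thick subcategories exactly for the point, the projective line and elliptic curves. For a commutative noetherian ring, they detect all thick subcategories of the bounded derived category if and only if the ring is locally a complete intersection.
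\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The theorem of Hopkins and Neeman \cite{NeemanChrom} says that membership in a thick subcategory of perfect complexes over a commutative noetherian ring can be tested at the residue fields. Balmer \cite{Balmer} placed this result in a general theory for tensor-triangulated categories. When no tensor product is available, a natural substitute for a residue field is a \emph{rank function} in the sense of Chuang and Lazarev \cite{CL}, which abstracts the dimension of the fibre of a complex.

Bird, Williamson and Zvonareva \cite{BWZ} built a spectrum around this idea, using the functorial approach to rank functions of \cite{CGMZ}. Their \emph{shift-spectrum} parametrises the thick subcategories which they call \emph{radical}, and these include all intersections of kernels of integral rank functions. For locally finite categories and for tame hereditary algebras they showed that every thick subcategory is such an intersection. They also pointed out that an intrinsic description of the subcategories obtained from their spectrum is missing.

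Call a thick subcategory \emph{rank-closed} if it is an intersection of kernels of real-valued rank functions, and \emph{integrally rank-closed} if integral rank functions suffice. We say that a triangulated category has \emph{enough (integral) rank functions} if all of its thick subcategories are (integrally) rank-closed. This article addresses two questions: which thick subcategories are rank-closed, and which categories have enough rank functions?

For hereditary algebras and curves, the first question is answered by stability. For each weight $\theta$ we put a $\mathrm{T}_1$-topology on the set $\St_\theta$ of $\theta$-stable objects of all dimensions. An object $S$ lies in the closure of $\cS$ if members of $\cS$ have subobjects $K$ which surject onto a power $S^n$, with $\theta(K)/n$ arbitrarily small. This is reminiscent of Fell's topology on unitary representations.

\begin{thm*}[\ref{thm:class}]
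Let $\A$ be the category of finite dimensional modules over a finite dimensional hereditary algebra, or of coherent sheaves on a smooth projective curve, over an algebraically closed field. A proper thick subcategory of $\Db(\A)$ is rank-closed if and only if it is generated by a closed subset of $\St_\theta$ for some weight $\theta$. It is integrally rank-closed if and only if $\theta$ can be chosen integer-valued.
\end{thm*}

The link between rank functions and localisations of hereditary rings goes back to Schofield \cite{Schofield, Schofield2}. It is also well known that finitely many stable objects can be separated by theta functions or determinantal semi-invariants, see \cite{Faltings, BDFHMT, HKV}. The topology records the obstruction to separating one stable object from infinitely many others. This obstruction appears for every wild algebra, and we show that it also affects the shift-spectrum. The resulting statement is a converse to the theorem of \cite{BWZ} on tame hereditary algebras.

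\begin{thm*}[\ref{thm:wild}, \ref{cor:varieties}]
Work over an algebraically closed field.
\begin{enumerate}
\item For a finite dimensional hereditary algebra $\Lambda$, the following are equivalent: $\Lambda$ is of finite or tame type; every thick subcategory of $\Db(\fmod\Lambda)$ is radical; there are enough rank functions; there are enough integral rank functions; every shift-homological prime comes from an irreducible rank function.
\item For a smooth projective variety $V$, the category $\Db(\coh V)$ has enough rank functions if and only if $V$ is a point, the projective line or an elliptic curve.
\end{enumerate}
\end{thm*}

In commutative algebra the dividing line is not given by representation type. Our last theorem locates it for all noetherian rings, with no restriction on the characteristic.

\begin{thm*}[\ref{thm:ci}]
For a commutative noetherian ring $R$ the following are equivalent:
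\begin{enumerate}
\item $R$ is locally a complete intersection;
\item $\Db(\fmod R)$ has enough integral rank functions;
\item $\Db(\fmod R)$ has enough rank functions.
\end{enumerate}
\end{thm*}

The implication from (1) to (2) uses the methods behind the known classifications of thick subcategories over complete intersections \cite{CI, Stevenson, LP}. The main work is in showing that (3) implies (1). We find a class $x\in\Ext_R^*(k,k)$ and a Verdier quotient in which $x$ is not invertible, although it has full rank for every rank function. In residual characteristic zero this comes from a Heisenberg relation in the homotopy Lie algebra. In positive characteristic we instead impose infinitely many conditions, which force the corank of $x$ below every positive bound. Other characterisations of complete intersections through thick subcategories are due to Pollitz \cite{Pollitz} and to Kato and Takahashi \cite{KT}.

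The last theorem implies that every thick subcategory of the singularity category of a complete intersection is radical. This corrects the examples of non-radical subcategories proposed in \cite[\S7]{BWZ}, as we explain in Remark~\ref{rem:correction}. We do not determine whether $\Db(\fmod R)$ must contain a non-radical thick subcategory when $R$ is not locally a complete intersection, nor do we settle the corresponding question for varieties.

\section{Background material}

Throughout, $\K$ denotes an essentially small triangulated category with shift $\Sigma$. We write $\hom$ for the dimension of $\Hom$, and $\chi$ for the Euler form. Varieties are connected.

\subsection{Rank functions}

\begin{chunk}\label{rank}
A \emph{rank function} assigns to each object of $\K$ a number $\rho(X)\in\R_{\geq0}$. It is required to be invariant under $\Sigma$, additive on direct sums, and to satisfy $\rho(Y)\leq\rho(X)+\rho(Z)$ for each triangle $X\to Y\to Z$. Its kernel is a thick subcategory. The rank of a morphism $f\colon X\to Y$ is
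\[
\rho(f)=\tfrac12\big(\rho(X)+\rho(Y)-\rho(\cone f)\big),
\]
and $\rho$ is \emph{integral} if these numbers are integers. We have
\[
\rho(gf)\leq\min\{\rho(f),\rho(g)\},\qquad \rho(f+f')\leq\rho(f)+\rho(f'),
\]
and $\rho(f)+\rho(g)=\rho(Y)$ for consecutive maps $X\xrightarrow{f}Y\xrightarrow{g}Z$ in a triangle. See \cite{CL, CGMZ}.
\end{chunk}

\subsection{The shift-spectrum}

\begin{chunk}\label{shift}
Let $\y\colon\K\to\fmod\K$ be the Yoneda embedding into finitely presented functors. Following \cite{BWZ}, a \emph{shift-homological prime} is a maximal proper $\Sigma$-invariant Serre subcategory $\B$ of $\fmod\K$, and $\y^{-1}\B$ is then a \emph{shift-prime}. Intersections of shift-primes are called \emph{radical}. We use the following facts from \cite[\S\S3--4]{BWZ}. An irreducible integral rank function $\rho$ determines a shift-homological prime $\B$ with $\y^{-1}\B=\ker\rho$. Integrally rank-closed subcategories are radical. If $\K$ has a generator, then every maximal proper thick subcategory is a shift-prime.
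\end{chunk}

\begin{chunk}\label{permanence}
The functor $\y$ is the universal homological functor, see \cite[Chapter 5]{NeemanBook}. It follows that $\fmod(\K^{\mathrm{op}})\simeq(\fmod\K)^{\mathrm{op}}$, compatibly with $\y$. It also follows that, for a thick subcategory $\mathsf N$, the category $\fmod(\K/\mathsf N)$ is the quotient of $\fmod\K$ by the Serre subcategory generated by $\y\mathsf N$. Thus the shift-primes of $\K$ containing $\mathsf N$ are the preimages of those of $\K/\mathsf N$.

Similarly, the rank functions on $\K$ vanishing on $\mathsf N$ are those of $\K/\mathsf N$. Rank functions also restrict to subcategories. Hence having enough rank functions passes to Verdier quotients and to thick subcategories.
\end{chunk}

\begin{chunk}\label{definable}
Suppose that $\K$ consists of the compact objects in a compactly generated category $\mathsf T$. For $X\in\mathsf T$ the functor $\Hom(-,\y X)$ is exact on $\fmod\K$, and it annihilates $\im(\y f)$ exactly when $\Hom(f,X)=0$. A Serre subcategory $\B$ determines the definable subcategory
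\[
\mathcal D(\B)=\{X\in\mathsf T:\Hom(\B,\y X)=0\},
\]
which is closed under products, summands and pure quotients. One recovers $\B$ as the class of functors $F$ with $\Hom(F,\y X)=0$ for all $X\in\mathcal D(\B)$. See \cite{Krause}.
\end{chunk}

\subsection{Wide subcategories}

\begin{chunk}\label{wide}
Let $\A$ be an abelian category and $\cS$ a set of pairwise Hom-orthogonal objects whose endomorphism rings are division rings. The extension closure $\Filt\cS$ is closed under kernels and cokernels \cite{Ringel}, so $\thick(\cS)\subseteq\Db(\A)$ consists of the complexes with cohomology in $\Filt\cS$. If $\A$ is hereditary, then every complex is the sum of its shifted cohomology objects. A thick subcategory $\sL$ is then determined by $\sL\cap\A$, which is closed under kernels, cokernels and extensions \cite{Bruning}.
\end{chunk}

\section{Rank functions and stability}

In this section we describe rank functions on a hereditary derived category by data on the abelian category, and use this to classify the rank-closed subcategories.

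\subsection{Cohomology pairs}

\begin{defn}
A \emph{cohomology pair} on an abelian category $\A$ consists of functions $h^0,h^1$ from isomorphism classes of objects to $\R_{\geq0}$ which are additive on direct sums and satisfy the following for each exact sequence $0\to M'\to M\to M''\to0$:
\begin{enumerate}
\item the \emph{Euler function} $\theta=h^0-h^1$ satisfies $\theta(M)=\theta(M')+\theta(M'')$;
\item $h^i(M)\leq h^i(M')+h^i(M'')$ for $i=0,1$;
\item $h^0(M'')\leq h^0(M)$ and $h^1(M')\leq h^1(M)$.
\end{enumerate}
\end{defn}

The guiding example is the pair $\dim\Hom(-,X)$, $\dim\Ext^1(-,X)$ on a hereditary category. Note that if a pair vanishes on $M$, then
\begin{equation}\label{eq:sub}
h^1(K)=0\quad\text{and}\quad\theta(K)=h^0(K)\geq0\qquad\text{for all }K\subseteq M.
\end{equation}

\begin{prop}\label{prop:pairtorank}
A cohomology pair defines a rank function on $\Db(\A)$ by $\rho(X)=\sum_i(h^0+h^1)(H^iX)$. If the pair is integer-valued, then $\rho$ is integral.
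\end{prop}

\begin{proof}
Only the triangle inequality needs an argument. For a triangle $X\to Y\to Z$, let $I_i$, $J_i$ and $D_i$ be the images of the maps $H^iX\to H^iY\to H^iZ\to H^{i+1}X$. Then $I_i=H^iX/D_{i-1}$ and $H^iZ/J_i=D_i$. On $\A$ we have $\rho=2h^0-\theta=2h^1+\theta$, so
\[
\rho(I_i)\leq\rho(H^iX)+\theta(D_{i-1}),\qquad \rho(J_i)\leq\rho(H^iZ)-\theta(D_i).
\]
Also $\rho(H^iY)\leq\rho(I_i)+\rho(J_i)$. Summing over $i$ gives $\rho(Y)\leq\rho(X)+\rho(Z)$.

In the integer-valued case $\rho(X)\equiv\sum_i(-1)^i\theta(H^iX)$ modulo $2$. The right hand side is additive on triangles, so morphisms have integer rank.
\end{proof}

\begin{prop}\label{prop:ranktopair}
If $\A$ is hereditary, then every rank function $\rho$ on $\Db(\A)$ comes from a cohomology pair for which $h^1$ vanishes on projective objects. If $\rho$ is integral, then the pair is integer-valued.
\end{prop}

\begin{proof}
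Put $h^0(M)=\inf\rho(p)$, taken over all epimorphisms $p\colon E\to M$ in $\A$, and $h^1(M)=\rho(M)-h^0(M)$. By (\ref{rank}), $h^1(M)$ is the supremum of the ranks of the maps $M\to\Sigma N$ with $N\in\A$, so it vanishes on projectives. Condition (3) holds for $h^0$ by composing epimorphisms. It holds for $h^1$ because $\Ext^1(M,N)\to\Ext^1(M',N)$ is surjective.

We claim that $\theta=2h^0-\rho$ is additive. For an epimorphism $p\colon E\to M$ with kernel $N$, set
\[
v(p)=2\rho(p)-\rho(M)=\rho(E)-\rho(N),
\]
so that $\theta(M)=\inf v(p)$. If $p$ factors through another epimorphism $p_0$ onto $M$, then $v(p)\leq v(p_0)$.

Given $0\to M'\to M\to M''\to0$, let $E_1=p^{-1}(M')$, with induced epimorphisms $p_1\colon E_1\to M'$ and $p_2\colon E\to M''$. Their kernels are $N$ and $E_1$, so $v(p)=v(p_1)+v(p_2)$. Hence $\theta(M)\geq\theta(M')+\theta(M'')$.

Conversely, take epimorphisms $p'\colon E'\to M'$ and $p''\colon E''\to M''$. As $\A$ is hereditary, $p'$ is the pullback of an epimorphism $\widetilde E\to M$. For the epimorphism $p\colon\widetilde E\times_{M''}E''\to M$, the maps $p_1$ and $p_2$ factor through $p'$ and $p''$. Thus $v(p)\leq v(p')+v(p'')$, which proves the claim.

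The remaining conditions follow from $2h^0=\rho+\theta$ and $2h^1=\rho-\theta$. The pair recovers $\rho$ since complexes split, and the last assertion is clear from the definition of $h^0$.
\end{proof}

The next construction is modelled on the rank formula for a union of matroids. For $S=0$ it has the form of Crawley-Boevey's formula for homomorphisms to a general representation \cite{CB}.

\begin{lem}\label{lem:construction}
Let $\A$ be Hom-finite over a field, $\theta\colon K_0(\A)\to\R$ a homomorphism and $S\in\A$. If
\[
h^1(M)=\sup_{K\subseteq M}\big(\hom(K,S)-\theta(K)\big)
\]
is finite for all $M$, then $h^0=h^1+\theta$ and $h^1$ form a cohomology pair with $h^0(M)\geq\hom(M,S)$.
\end{lem}

\begin{proof}
We have $h^0(M)=\sup_K(\hom(K,S)+\theta(M/K))$. Taking $K=0$ and $K=M$ gives $h^1\geq0$ and $h^0(M)\geq\hom(M,S)$. Clearly $h^1(M')\leq h^1(M)$. Taking preimages of subobjects of $M''$ gives $h^0(M'')\leq h^0(M)$.

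Any $K\subseteq M$ is an extension of its image in $M''$ by $K\cap M'$, and $\hom(-,S)$ is subadditive. This gives (2). For a direct sum, the reverse inequality follows by taking direct sums of subobjects.
\end{proof}

We denote the resulting rank function by $\rho_{\theta,S}$.

\subsection{A topology on stable objects}

\begin{chunk}\label{setting}
For the rest of this section, $k$ is algebraically closed and $\A$ is either $\fmod\Lambda$ for a finite dimensional hereditary $k$-algebra, or $\coh C$ for a smooth projective curve. In the first case a \emph{weight} is any homomorphism $\theta\colon K_0(\A)\to\R$. In the second it is a non-zero function $\theta=a\rk-b\deg$ with $a,b\in\R$ and $b\geq0$. Weights are bounded below on the subobjects of any given object.

As in \cite{King}, $M$ is \emph{$\theta$-semistable} if $\theta(M)=0$ and $\theta(K)\geq0$ for all $K\subseteq M$. These objects form an exact abelian subcategory of finite length. Its simple objects are the \emph{$\theta$-stable} ones, and $\St_\theta$ denotes the set of their isomorphism classes. On a curve these are the stable bundles of slope $a/b$ if $b>0$, and the simple sheaves if $b=0$.

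If $M$ is stable, then $\theta$ is bounded away from zero on its non-zero proper subobjects. Indeed, for modules there are finitely many values, for bundles $a/b$ is rational, and simple sheaves have no such subobjects.
\end{chunk}

\begin{defn}
For $M,S\in\St_\theta$ put
\[
d(M,S)=\inf\{\theta(K)/n: n\geq1,\ K\subseteq M,\ K\text{ admits an epimorphism onto }S^n\}\in[0,\infty].
\]
The \emph{closure} of $\cS\subseteq\St_\theta$ is $\overline{\cS}=\{S\in\St_\theta:\inf_{M\in\cS}d(M,S)=0\}$.
\end{defn}

The next two lemmas show that this closure is the exact obstruction to separation by rank functions.

\begin{lem}\label{lem:necessary}
Suppose a cohomology pair with Euler function $\eta$ vanishes on $\cS\subseteq\St_\theta$. Suppose also that there is a constant $c$ with $\eta(K)\leq c\theta(K)$ for all subobjects $K$ of members of $\cS$. Then the pair vanishes on $\overline{\cS}$.
\end{lem}

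\begin{proof}
Let $K\subseteq M\in\cS$ and let $K\to S^n$ be an epimorphism with kernel $K'$, so $\theta(K')=\theta(K)$. By \eqref{eq:sub},
\[
nh^0(S)\leq h^0(K)=\eta(K)\leq c\theta(K).
\]
Consequently $nh^1(S)=nh^0(S)-\eta(K)+\eta(K')\leq\eta(K')\leq c\theta(K)$. Now let $\theta(K)/n$ tend to zero.
\end{proof}

\begin{lem}\label{lem:sufficient}
If $S\in\St_\theta\setminus\overline{\cS}$, then for all large integers $c$ the rank function $\rho_{c\theta,S}$ is defined, vanishes on $\cS$, and does not vanish on $S$.
\end{lem}

\begin{proof}
We first check that the suprema in Lemma~\ref{lem:construction} are finite for $c$ at least some $c_0$. For modules this is clear. On a curve, $K\subseteq M$ satisfies $\hom(K,S)\leq\chi(K,S)+\dim\Ext^1(M,S)$. By Riemann--Roch, $\chi(K,S)+\rk S\cdot\deg K$ is bounded in terms of $M$ and $S$. As $\deg K$ is bounded above, it suffices that $c_0b\geq\rk S$. This can be arranged, since $\rk S=0$ when $b=0$.

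Apply this finiteness to $M=S$. Together with (\ref{setting}), it gives $\gamma>0$ such that $\hom(J,S)\leq\gamma\theta(J)$ for all proper subobjects $J$ of $S$. Choose $\delta>0$ with $d(M,S)\geq\delta$ for all $M\in\cS$.

Let $K\subseteq M\in\cS$, and let $I$ be the image of the map $K\to S^r$ given by a basis of $\Hom(K,S)$. Then $\hom(I,S)=\hom(K,S)$. Also $\theta(I)\leq\theta(K)$, because the kernel is a subobject of $M$.

The filtration of $I$ by the $I\cap S^j$ has factors $J_1,\dots,J_r\subseteq S$. Let $n$ be the number of indices with $J_j=S$. The projection from $I$ to these $n$ coordinates is surjective by triangularity, so $n\leq\theta(K)/\delta$. Therefore
\[
\hom(K,S)\leq\sum_j\hom(J_j,S)\leq n+\gamma\theta(I)\leq(\delta^{-1}+\gamma)\theta(K).
\]
For $c\geq\max\{c_0,\delta^{-1}+\gamma\}$ we obtain $h^1(M)=0$, and so $h^0(M)=0$. On the other hand $h^0(S)\geq1$.
\end{proof}

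\begin{cor}\label{cor:topology}
The assignment $\cS\mapsto\overline{\cS}$ is the closure operator of a $\mathrm T_1$-topology on $\St_\theta$.
\end{cor}

\begin{proof}
It preserves finite unions, and $\cS\subseteq\overline{\cS}$. If $S\notin\overline{\cS}$, then the pair in Lemma~\ref{lem:sufficient} vanishes on the closure of $\overline{\cS}$, by two applications of Lemma~\ref{lem:necessary}. As it does not vanish on $S$, the operator is idempotent. If $M\not\cong S$, then each $K$ in the definition of $d(M,S)$ is a non-zero proper subobject, and $n$ is bounded by the length or rank of $M$. Hence $d(M,S)>0$.
\end{proof}

\subsection{The classification}

\begin{thm}\label{thm:class}
Let $\A$ be as in (\ref{setting}). A proper thick subcategory $\sL$ of $\Db(\A)$ is rank-closed if and only if $\sL=\thick(\cS)$ for a weight $\theta$ and a closed subset $\cS\subseteq\St_\theta$. It is integrally rank-closed if and only if $\theta$ can be chosen integer-valued.
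\end{thm}

\begin{proof}
Let $\cS\subseteq\St_\theta$ be closed. The objects of $\A$ annihilated by $\rho_{\theta,0}$ are exactly the semistable ones. For each stable $S\notin\cS$, take $\rho_{c\theta,S}$ as in Lemma~\ref{lem:sufficient}. It vanishes on $\Filt\cS$. If it vanishes on a semistable $M$, then by \eqref{eq:sub} it vanishes on all semistable subobjects of $M$, and thus on its stable factors. So $S$ is not among these factors.

By (\ref{wide}), the intersection of all these kernels is $\thick(\cS)$. If $\theta$ is integer-valued, the rank functions used are integral by Proposition~\ref{prop:pairtorank}.

Conversely, let $\sL=\bigcap_i\ker\rho_i$ and $\W=\sL\cap\A$. Proposition~\ref{prop:ranktopair} gives cohomology pairs $(h_i^0,h_i^1)$ with Euler functions $\theta_i$. For $K\subseteq M$ we have $\theta_i(K)\geq-h_i^1(M)$.

On a curve of genus $g$, fix a point $x$. Every line bundle $N$ of degree zero embeds in $\mathcal O(gx)$, so the homomorphism $N\mapsto\theta_i(N)-\theta_i(\mathcal O)$ is bounded below on $\mathrm{Pic}^0(C)$ and therefore vanishes. Thus $\theta_i=a_i\rk-b_i\deg$, and the subsheaves $\mathcal O(-nx)\subseteq\mathcal O$ show that $b_i\geq0$.

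In both cases the $\theta_i$ span a finite dimensional space. Let $\theta$ be the sum of finitely many of them which span it. This is integer-valued if the $\rho_i$ are integral. By \eqref{eq:sub}, all the $\theta_i$ are non-negative on subobjects of objects of $\W$. Hence there are constants $c_i$ with
\[
0\leq\theta_i(K)\leq c_i\theta(K)\qquad\text{for all }K\subseteq M\in\W.
\]
In particular, if such a $K$ has $\theta(K)=0$, then $K\in\W$ by \eqref{eq:sub}.

If $\theta$ is a weight, this shows that $\W$ consists of semistable objects and contains their stable factors. So $\W=\Filt\cS$ for $\cS=\W\cap\St_\theta$, and $\cS$ is closed by Lemma~\ref{lem:necessary}.

The remaining case is that of a curve with $\theta=0$. Then $\W$ is a proper Serre subcategory of $\coh C$, so it is generated by simple sheaves. The claim follows because $\St_{\rk}$ is discrete.
\end{proof}

\section{Wild hereditary algebras and projective varieties}

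In this section $k$ is algebraically closed. We first treat the generalised Kronecker quivers, and then reduce the other cases to them.

\subsection{Generalised Kronecker quivers}

\begin{chunk}
Let $\Gamma_m$ be the path algebra of the quiver with $m\geq3$ arrows from a vertex $1$ to a vertex $2$. Its Euler form is $\chi((a,b),(a',b'))=aa'+bb'-mab'$. We use the weight $\theta(M)=\dim M_2-\dim M_1$.

Call a module \emph{positive} if $\theta>0$ on its non-zero submodules, and \emph{negative} if $\theta<0$ on its non-zero quotients. Identifying $\Gamma_m$ with its opposite, vector space duality $D$ preserves stable modules and exchanges positive and negative ones.

Fix a stable module $S$ of dimension vector $(1,1)$, and put
\[
\cS=\St_\theta\setminus\{S\},\qquad\sL=\thick(\cS).
\]
By (\ref{wide}) we have $S\notin\sL$.
\end{chunk}

\begin{lem}\label{lem:embedding}
A positive module $M$ embeds in a stable module of dimension vector $(n,n)$ for all large $n$. In particular, positive modules are submodules, and negative modules are quotients, of members of $\cS$.
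\end{lem}

\begin{proof}
Embed $M_1$ and $M_2$ in $k^n$. Consider the affine space of $m$-tuples of maps $k^n\to k^n$ which restrict on $M_1$ to the structure maps of $M$. If such a tuple is not stable, then there are subspaces $K_1,K_2$ of the same dimension $a$, with $0<a<n$, such that each map sends $K_1$ into $K_2$.

Put $b_i=a-\dim(K_i\cap M_i)$. The submodule $(K_1\cap M_1,K_2\cap M_2)$ of $M$ is zero or has positive weight. So either $b_1=b_2=a$ or $b_2<b_1$. In both cases $b_2\leq b_1$ and $b_1\geq1$.

For fixed $(a,b_1,b_2)$, the pairs $(K_1,K_2)$ form a variety of dimension at most $(\dim M)^2+(b_1+b_2)(n-a)$. The tuples preserving a given pair form an empty set or an affine subspace of codimension $mb_1(n-a)$. Since $m\geq3$ and $b_1\geq a-\dim M_1$, the tuples preserving some such pair have codimension at least
\[
b_1(n-a)-(\dim M)^2\geq n-\dim M_1-1-(\dim M)^2.
\]
For large $n$ this is positive, so a general tuple is stable. The statement on negative modules follows by duality.
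\end{proof}

\begin{prop}\label{prop:notclosed}
We have $S\in\overline{\cS}$. Every rank function vanishing on $\sL$ vanishes on $S$.
\end{prop}

\begin{proof}
For large $n$ there is a stable module of dimension vector $(n,n)$. It has a submodule $P$ of dimension vector $(n-1,n)$, which is positive. As $\chi(S,P)\leq-n$, there is an extension $0\to P\to K\to S^n\to0$ given by $n$ linearly independent classes.

The module $K$ is positive. Indeed, a non-zero submodule with $\theta\leq0$ would meet $P$ trivially and map onto a semistable submodule of $S^n$. The extension would then split over a copy of $S$, contradicting linear independence. By Lemma~\ref{lem:embedding}, $K$ embeds in a member of $\cS$. Since $\theta(K)=1$, we get $S\in\overline{\cS}$.

The Euler function of a cohomology pair vanishing on $\cS$ annihilates $(1,1)$, so it is a multiple of $\theta$. Now apply Proposition~\ref{prop:ranktopair} and Lemma~\ref{lem:necessary}.
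\end{proof}

There are shift-primes which do not come from rank functions, so the next result needs a different argument.

\begin{prop}\label{prop:notradical}
Every shift-prime of $\Db(\fmod\Gamma_m)$ containing $\sL$ contains $S$.
\end{prop}

\begin{proof}
Let $\B$ be a shift-homological prime containing $\y\sL$. Let $\X$ be the class of modules, of arbitrary dimension, lying in $\mathcal D(\B)\subseteq\mathsf D(\Gamma_m)$. Since complexes split, $\X$ contains a non-zero module. Each $X\in\X$ satisfies $\Hom(\cS,X)=0=\Ext^1(\cS,X)$.

\emph{Step 1: a pure submodule.} Let $X\in\X$. By Lemma~\ref{lem:embedding}, negative modules have no non-zero maps to $X$. A finite dimensional module with $\theta<0$ has a non-zero negative submodule, namely a minimal submodule with $\theta<0$. Therefore $\theta\geq0$ on all finite dimensional submodules of $X$.

Those with $\theta=0$ are semistable. They form a directed system, since $\theta(U+U')+\theta(U\cap U')=\theta(U)+\theta(U')$. Write $tX$ for their union.

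Any finite dimensional submodule of $X/tX$ has the form $U/N$, with $U\subseteq X$ finite dimensional and $N=U\cap tX$ semistable. If $\theta(U/N)\leq0$, then $U\subseteq tX$. So all finite dimensional submodules of $X/tX$ are positive, and semistable modules have no non-zero maps to $X/tX$. It follows that $\Ext^1(\cS,tX)=0$.

By Lemma~\ref{lem:embedding} and heredity, $\Ext^1(U,tX)=0$ for all positive $U$. Thus every map from a finite dimensional module to $X/tX$ lifts to $X$. As $\Ext^2$ vanishes, the triangle $tX\to X\to X/tX$ is pure, and $X/tX\in\X$.

\emph{Step 2: some $X\in\X$ has $X\neq tX$.} Suppose otherwise, and take $0\neq X\in\X$. The product $\prod_{x\in X}X$ belongs to $\X$, so its element $(x)_{x\in X}$ lies in a finite dimensional semistable submodule $N$. Projecting to the factors shows that $X$ is a sum of images of $N$.

A finite sum of such images has $\theta\leq0$, being a quotient of a power of $N$, and $\theta\geq0$ by Step 1. Hence $X$ is a directed union of semistable modules whose stable factors occur in $N$.

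Choose a stable submodule $Z\subseteq X$, and choose $M\in\cS$ with $\dim M>\dim N$. Then $\Hom(M,X/Z)=0$, so $\Ext^1(M,Z)$ embeds in $\Ext^1(M,X)=0$. This contradicts $\chi(M,Z)<0$.

\emph{Step 3: conclusion.} We have found $0\neq X'\in\X$ with $\Hom(S,X')=0$. If $p$ is the projective cover of $S$, then $\Hom(p,\Sigma^iX')=0$ for all $i$. The functors annihilated by all $\Hom(-,\y\Sigma^iX')$ form a proper $\Sigma$-invariant Serre subcategory containing $\B$. By maximality and (\ref{definable}), $\im(\y p)\in\B$.

The same argument applies to $DS$ and the prime corresponding to $\B$ under $D$, see (\ref{permanence}). Hence $\im(\y j)\in\B$, where $j$ is the injective envelope of $S$.

For any module $X$, the map $\Hom(p,X)$ is injective and $\Hom(j,\Sigma X)$ is surjective. For $X\in\X$ both maps vanish, so $\Hom(S,X)=0=\Ext^1(S,X)$. Every object of $\mathcal D(\B)$ is a sum of shifts of such modules, so $\y S\in\B$.
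\end{proof}

\subsection{The dichotomies}

\begin{thm}\label{thm:wild}
Let $\Lambda$ be a finite dimensional hereditary $k$-algebra and $\K=\Db(\fmod\Lambda)$. The following are equivalent:
\begin{enumerate}
\item $\Lambda$ is of finite or tame representation type;
\item $\K$ has enough integral rank functions;
\item $\K$ has enough rank functions;
\item every thick subcategory of $\K$ is radical;
\item every shift-homological prime of $\K$ comes from an irreducible rank function.
\end{enumerate}
\end{thm}

\begin{proof}
That (1) implies (2) and (5) is shown in \cite[\S\S5--6]{BWZ}, and (2) implies (3) and (4). We may therefore assume that $\Lambda=kQ$ for a connected wild acyclic quiver, and we must show that (3), (4) and (5) fail.

We recall why $\K$ has a Verdier quotient equivalent to $\Db(\fmod\Gamma_m)$ with $m\geq3$. This is clear if two vertices are joined by at least three arrows. Otherwise $Q$ has a full Euclidean subquiver $Q'$, with null root $\delta$, and a vertex $i$ outside $Q'$ adjacent to it.

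Let $P_i$ be the projective at $i$. The symmetrised Euler form satisfies $(\delta,e_j)\leq0$ for all $j$, with strict inequality for $j=i$. So $(\delta,P_i)<0$. Take an indecomposable preprojective $kQ'$-module $F$ of dimension vector $\alpha+t\delta$, with $\alpha$ fixed and $t$ large. It is exceptional and not projective.

Then $\Ext^*(P_i,F)=0=\Hom(F,P_i)$ and $m=\dim\Ext^1(F,P_i)=-(F,P_i)\geq3$. Thus $F\oplus\Sigma P_i$ is a tilting object in an admissible subcategory equivalent to $\Db(\fmod\Gamma_m)$. An admissible subcategory is also a Verdier quotient.

Conditions (3) and (4) now fail by Propositions~\ref{prop:notclosed} and~\ref{prop:notradical}, together with (\ref{permanence}).

For (5), choose a surjection $k^m\to k^2$ and a linear form on $k^m$ which is non-zero on its kernel. They define Hom-orthogonal $\Gamma_m$-modules of dimension vectors $(1,2)$ and $(1,1)$, each with endomorphism ring $k$. By (\ref{wide}) they generate a proper thick subcategory.

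A rank function vanishing on both modules has zero Euler function. By Proposition~\ref{prop:ranktopair} it vanishes on projectives, so it is zero. The preimage of this subcategory in $\K$ lies in a maximal proper thick subcategory. By (\ref{shift}) the latter is a shift-prime, and it is not the kernel of a rank function.
\end{proof}

\begin{cor}\label{cor:varieties}
For a smooth projective variety $V$ over $k$, the category $\Db(\coh V)$ has enough rank functions if and only if $V$ is a point, $\mathbb P^1$ or an elliptic curve. In these cases it has enough integral rank functions.
\end{cor}

\begin{proof}
The point and $\mathbb P^1$ are covered by Theorem~\ref{thm:wild}, via derived equivalence.

On an elliptic curve, an indecomposable sheaf is an iterated self-extension of a stable or simple sheaf \cite{Atiyah}, and the latter is the image of an endomorphism. So a thick subcategory is generated by such sheaves. If two different slopes occur, then after an autoequivalence the subcategory contains a simple sheaf $k(x)$ and a non-zero bundle $E$. It then contains all $E(nx)$, and so is the whole category.

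A proper thick subcategory is therefore $\thick(\mathcal T)$ for some $\mathcal T\subseteq\St_\eta$, with $\eta$ an integer-valued weight. Distinct members of $\St_\eta$ are orthogonal in all degrees. Hence this subcategory is the common kernel of $\rho_{\eta,0}$ and the functions $\dim\Ext^*(-,T)$ for $T\in\St_\eta\setminus\mathcal T$.

In all other cases $V$ contains a smooth projective curve of genus $g\geq2$, by Bertini's theorem. On it, choose non-isomorphic stable bundles $E_1,E_2$ of rank two and degree one. They are Hom-orthogonal, and $\dim\Ext^1(E_1,E_2)=4(g-1)$. Three independent extension classes define an exact fully faithful functor $F\colon\fmod\Gamma_3\to\coh V$, sending $M$ to the corresponding extension of $M_1\otimes E_1$ by $M_2\otimes E_2$.

By (\ref{wide}), $FS\notin\thick(F\cS)$. However, a rank function vanishing on $F\cS$ vanishes on $FS$, by Proposition~\ref{prop:notclosed} applied to its pullback along $F$.
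\end{proof}

\section{Commutative noetherian rings}

The goal of this section is the following theorem.

\begin{thm}\label{thm:ci}
For a commutative noetherian ring $R$ the following are equivalent:
\begin{enumerate}
\item $R_\p$ is a complete intersection for every prime $\p$;
\item $\Db(\fmod R)$ has enough integral rank functions;
\item $\Db(\fmod R)$ has enough rank functions.
\end{enumerate}
\end{thm}

\subsection{Complete intersections}

For the first implication we pass to the Koszul complex, as in \cite{CI, LP}.

\begin{proof}[Proof that (1) implies (2)]
Let $\sL$ be thick and $X\notin\sL$. By the local-global principle of \cite{BIK}, there is a prime $\p$ with $K\otimes X_\p\notin\thick(\sL_\p)$. Here $K$ is the Koszul complex on minimal generators of the maximal ideal of $R_\p$.

As $R_\p$ is a complete intersection, the dg algebra $K$ is quasi-isomorphic to an exterior algebra over $k(\p)$ on generators of homological degree one. The BGG correspondence identifies its bounded derived category with the perfect dg modules over a graded polynomial ring $P$ with zero differential, see \cite[\S\S6--7]{ABIM}. Let $\Phi(Y)$ be the dg $P$-module corresponding to $K\otimes Y_\p$.

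We have $\Phi(X)\notin\thick(\Phi\sL)$. Otherwise, restriction along $R_\p\to K$ would give $K\otimes X_\p\in\thick(K\otimes\sL_\p)\subseteq\thick(\sL_\p)$.

Thick subcategories of perfect dg $P$-modules are determined by their supports in the homogeneous spectrum of $P$, see \cite[\S3]{CI}. So there is a homogeneous prime $\q$, with graded residue field $k(\q)$, such that
\[
\rho(Y)=\dim_{k(\q)}H^*\big(k(\q)\otimes^{\mathbf L}_P\Phi(Y)\big)
\]
vanishes on $\sL$ but not on $X$. This is an integral rank function.
\end{proof}

\begin{rem}\label{rem:correction}
By (\ref{permanence}) and (\ref{shift}), every thick subcategory of the singularity category of such a ring is radical. In \cite[\S7]{BWZ} it is asserted that zero is not radical for $k[[x,y]]/(x^2)$ and $k[[x,y]]/(x^2y)$.

That it is radical can also be seen directly. For any local hypersurface, $M\mapsto\hom(M,k)+\hom(M,\Sigma k)$ is an integral rank function on the singularity category with zero kernel. The point is that a maximal Cohen--Macaulay module which is locally free on the punctured spectrum is endofinite in the stable category, although it need not be endofinite as a module.
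\end{rem}

\subsection{The homotopy Lie algebra}

\begin{chunk}\label{lie}
Until the final proof, $R$ is a complete local ring with residue field $k$ which is not a complete intersection. Put $U=\Ext_R^*(k,k)$. We need the following facts from \cite[\S\S6.3, 7.3, 10.2]{Avramov}.
\begin{enumerate}
\item The acyclic closure $R\langle Y\rangle$ of $k$ is a minimal resolution, so $U$ is the graded dual of $k\langle Y\rangle$.
\item The functionals vanishing on all divided power monomials other than the variables form a graded Lie algebra $\g=\g_\ev\oplus\g_\odd$, closed under squares of odd elements. Its enveloping algebra is $U$. The ordered monomials in a homogeneous basis of $\g$, with odd elements occurring at most once, form a basis of $U$. We refer to this as the PBW basis.
\item By Halperin's theorem, $\g^i\neq0$ for all $i\geq1$.
\end{enumerate}
Modules over $U$, and their Ext groups, are taken in the graded sense.
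\end{chunk}

The following is a weak form of the depth theorem of F\'elix, Halperin, Jacobsson, L\"ofwall and Thomas \cite{FHJLT}. We include a proof valid in all characteristics.

\begin{lem}\label{lem:depth}
We have $\Ext_U^i(k,U)\neq0$ for some $i$.
\end{lem}

\begin{proof}
Let $\mathcal E$ be the derived endomorphism algebra of $k$. The functor $\RHom_R(-,k)$ is a duality from $\thick(k)$ to the perfect dg $\mathcal E$-modules. It sends the Koszul complex of $R$ to a non-zero perfect module $P$ with finite dimensional cohomology.

If $\Ext_U^*(k,U)=0$, then $\Ext_U^*(H^*P,U)=0$. This is the second page of the Eilenberg--Moore spectral sequence for $\RHom_{\mathcal E}(P,\mathcal E)$, which comes from a complete exhaustive filtration. So $\RHom_{\mathcal E}(P,\mathcal E)=0$, which is impossible for a non-zero perfect module.
\end{proof}

Using depth to exclude Engel conditions is an idea from \cite{FHJLT}. We need a version which takes place entirely in the even part.

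\begin{prop}\label{prop:engel}
If $\operatorname{char}k=0$, then $\g_\ev$ is not abelian. If $\operatorname{char}k=p>0$, then there is a homogeneous $x\in\g_\ev$ with $\ad(x)^n\g_\ev\neq0$ for all $n$.
\end{prop}

\begin{proof}
We claim that there are non-zero homogeneous elements $x_1,x_2,\dots$ of increasing degrees with $x_i=w_i^2$, where $w_i\in\g_\odd$ need not be homogeneous.

Suppose not. Then for some $n$, all homogeneous odd $u,v$ of degree at least $n$ satisfy $u^2=v^2=0$ and $[u,v]=(u+v)^2=0$. Thus $\g_\odd^{\geq n}$ is an ideal of the ideal $\g^{\geq n}$. It generates an exterior algebra $E$ on infinitely many elements $v_1,v_2,\dots$.

Let $E_r$ be generated by the first $r$ of them. As $U$ is free over the self-injective algebra $E_r$, we have $\Ext_{E_r}^*(k,U)=v_1\cdots v_rU$. This vanishes in any given internal degree for large $r$. The Milnor sequence for $k=\operatorname{colim}E\otimes_{E_r}k$ gives $\Ext_E^*(k,U)=0$. The Hochschild--Serre spectral sequences for the two ideals now give $\Ext_U^*(k,U)=0$, contradicting Lemma~\ref{lem:depth}. This proves the claim.

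Suppose that the proposition fails. Then each $\ad(x_i)$ is nilpotent on $\g_\ev$. Since $\ad(x_i)=\ad(w_i)^2$ and $\ad(w_i)\g_\odd\subseteq\g_\ev$, it is nilpotent on all of $\g$.

In characteristic zero put $\xi_i=x_i$. In characteristic $p$ put $\xi_i=x_i^{q_i}$, where $q_i$ is a power of $p$ large enough that $\ad(\xi_i)=\ad(x_i)^{q_i}$ vanishes. In both cases the $\xi_i$ commute, each $\ad(\xi_i)$ is locally nilpotent on $U$, and $U$ is free over each $k[\xi_1,\dots,\xi_r]$.

The powers of any product of the $\xi_i$ therefore form an Ore set. We obtain a \v Cech complex of left $U$-modules
\[
U\to\bigoplus_{i\leq r}U[\xi_i^{-1}]\to\cdots\to U[(\xi_1\cdots\xi_r)^{-1}],
\]
whose cohomology is concentrated in degree $r$ by freeness. Each localisation $U'$ occurring after the first term is flat and has $U'\otimes_Uk=0$, so $\Ext_U^*(k,U')=0$. It follows that $\Ext_U^i(k,U)=0$ for $i<r$. As $r$ is arbitrary, this contradicts Lemma~\ref{lem:depth}.
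\end{proof}

Let $U_N$ be the enveloping algebra of $\g/\g^{>N}$. We realise it as an Ext algebra by truncating a minimal model. The argument is the standard comparison of minimal models with acyclic closures, see \cite[\S7.2]{Avramov}.

\begin{lem}\label{lem:truncation}
For each $N\geq1$ there is a map of dg algebras $A_N\to R$ such that the induced map $U\to\Ext_{A_N}^*(k,k)$ is identified with the projection $U\to U_N$.
\end{lem}

\begin{proof}
Choose a minimal Cohen presentation $Q\to R$ and a minimal model $Q[X]\xrightarrow{\sim}R$. The differential of $k[X]=k\otimes_QQ[X]$ is decomposable. Put $A_N=Q[X_{<N}]$.

For $1\leq n\leq N$ we construct surjective quasi-isomorphisms
\[
A_N\langle Y_{\leq n}\rangle\to k[X_{<N}]/(X_{<n}).
\]
The variables $Y_1$ kill a regular system of parameters of $Q$. For $n<N$, the elements of $X_n$ are cycles in the target. Lift them to cycles and adjoin variables $Y_{n+1}$ killing the lifts. This gives the next quasi-isomorphism, because $k[X_n]\langle Y_{n+1}\rangle$ resolves $k$. For $n=N$ we obtain a resolution of $k$ over $A_N$.

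Base change gives $R\langle Y_{\leq n}\rangle\simeq k[X]/(X_{<n})$. The homology of the latter vanishes in degrees $0<i<n$ and has basis $X_n$ in degree $n$. Hence $R\langle Y_{\leq N}\rangle$ is the $N$th stage of an acyclic closure.

By minimality, $\Tor^{A_N}(k,k)\to\Tor^R(k,k)$ is the inclusion $k\langle Y_{\leq N}\rangle\subseteq k\langle Y\rangle$. Its dual is surjective and annihilates $\g^{>N}$. The induced surjection $U_N\to\Ext_{A_N}^*(k,k)$ is bijective, since the PBW basis shows that both sides have the same dimension in each degree.
\end{proof}

\subsection{An object which rank functions do not detect}

\begin{chunk}\label{localise}
We fix a non-zero homogeneous $x\in\g_\ev$ and central localisations $\widetilde U_N$ of $U_N$, as follows.

In characteristic zero, choose homogeneous $x,y\in\g_\ev$ with $z=[x,y]\neq0$. We consider only $N=\deg z$. Then $z$ is central in $U_N$, and we put $\widetilde U_N=U_N[z^{-1}]$.

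In characteristic $p$, choose $x$ as in Proposition~\ref{prop:engel}, and a homogeneous basis of $\g_\ev$ containing it. For each $N>\deg x$, choose a power $q\geq N$ of $p$. The $q$th powers of the basis elements of degree at most $N$ generate a central polynomial subalgebra $Z_N$, over which $U_N$ is free of finite rank. Let $\widetilde U_N$ be obtained by inverting the homogeneous elements of $Z_N\setminus(x^q)$.

In both cases define right modules $M_N=U_N/xU_N$ and $\widetilde M_N=\widetilde U_N/x\widetilde U_N$. The PBW basis shows that $x$ is a non-zero-divisor and a non-unit in $\widetilde U_N$. In characteristic $p$, it also shows that $M_N$ is free of finite rank over $Z_N/(x^q)$. So $\widetilde M_N$ is finite dimensional over the graded fraction field of that ring.
\end{chunk}

\begin{chunk}\label{defL}
By Lemma~\ref{lem:truncation} there are cohomological functors
\[
H_N(C)=\widetilde U_N\otimes_{U_N}\Ext_{A_N}^*(C,k)
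\]
from $\thick(k)\subseteq\Db(\fmod R)$ to left $\widetilde U_N$-modules. Let $\sL$ consist of those $C\in\thick(k)$ such that $x$ acts bijectively on $H_N(C)$. In characteristic zero this is required for the chosen $N$, and in characteristic $p$ for all sufficiently large $N$. By the five lemma, $\sL$ is thick.

Regard $x$ as a morphism $k\to\Sigma^{\deg x}k$. Up to a shift, $H_N(\cone x)=\widetilde U_N/\widetilde U_Nx$. The class of $1$ is non-zero and is annihilated by $x$. Hence $\cone x\notin\sL$.
\end{chunk}

A homogeneous matrix $f$ over $U$ defines a morphism between finite sums of shifts of $k$. The map $H_N(f)$ is right multiplication by $f$ on row vectors over $\widetilde U_N$. In the same way, $f$ acts on row vectors over any right module.

\begin{lem}\label{lem:membership}
Let $f$ be a homogeneous $r\times r$ matrix over $U$. Then $\cone f\in\sL$ in each of the following cases:
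\begin{enumerate}
\item the characteristic is zero and $f$ acts bijectively on $\widetilde M_N^{\,r}$;
\item the characteristic is $p$ and $f$ acts injectively on $M_N^r$ for some $N>\deg x$.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose $f$ acts bijectively on $\widetilde M_N^{\,r}$. Apply the snake lemma to its action on
\[
0\to\widetilde U_N^{\,r}\xrightarrow{x\cdot}\widetilde U_N^{\,r}\to\widetilde M_N^{\,r}\to0.
\]
It shows that $x$ acts bijectively on the kernel and cokernel of $H_N(f)$, and thus on $H_N(\cone f)$. This proves (1).

For (2), let $B\subseteq U_{N+1}$ be the subalgebra generated by $\g^{N+1}$. It commutes with $x$, so it acts on the left of $M_{N+1}$. By the PBW basis, $M_{N+1}$ is free over $B$ and $k\otimes_BM_{N+1}=M_N$.

The right submodules $B^{\geq j}M_{N+1}$ therefore form a separated filtration whose factors are sums of shifts of $M_N$. So $f$ is injective on $M_{N+1}^r$, and by induction on $M_{N'}^r$ for all $N'\geq N$. Since $\widetilde M_{N'}$ is finite dimensional over a graded field and $f$ is square, $f$ is bijective on $\widetilde M_{N'}^{\,r}$. The first paragraph now applies to every $N'\geq N$.
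\end{proof}

\begin{prop}\label{prop:invisible}
Every rank function $\rho$ on $\thick(k)$ which vanishes on $\sL$ also vanishes on $\cone x$.
\end{prop}

\begin{proof}
As $\rho(\cone x)=2(\rho(k)-\rho(x))$, it suffices to show that $\rho(x)\geq\rho(k)$.

\emph{Characteristic zero.} In $U_N$ we have $ux^j\equiv\pm\ad(x)^ju$ modulo $xU_N$, and $\ad(x)$ is locally nilpotent. So $\widetilde M_N$ is the union of the subspaces $F_j=\{v:vx^j=0\}$, starting from $F_0=0$.

Since $z$ is central, $[x^j,y]=jzx^{j-1}$. For $v\in F_j$ with $j\geq1$ this gives
\[
v(yx+jz)x^{j-1}=vx^jy=0.
\]
Thus $yx$ preserves $F_j$ and acts on $F_j/F_{j-1}$ as the invertible element $-jz$. Hence it acts bijectively on $\widetilde M_N$, and $\cone(yx)\in\sL$ by Lemma~\ref{lem:membership}. Therefore $\rho(k)=\rho(yx)\leq\rho(x)$.

\emph{Characteristic $p$.} Fix $n\geq1$, and choose a homogeneous $y\in\g_\ev$ with $z=\ad(x)^ny\neq0$. Put $N=\deg z$ and $y_j=\ad(x)^jy$. In $U_N$ we have $y_j=0$ for $j>n$, and $z$ is central. Moreover $z$ is invertible in $\widetilde U_N$, because $z^q\in Z_N\setminus(x^q)$.

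Consider the homogeneous $(n+1)\times(n+2)$ matrix $g$ over $U$ given by
\[
(v_0,\dots,v_n)g=\Big(v_0x,\dots,v_nx,\sum_jv_jy_j\Big).
\]
We claim that $g$ is injective on row vectors over every right $\widetilde U_N$-module. If $vx=0$, then $vy_jx=-vy_{j+1}$. Suppose that a non-zero vector lies in the kernel, and let $j$ be minimal with $v_j\neq0$. Multiplying the last coordinate of its image by $x^{n-j}$ gives $\pm v_jz=0$, which is a contradiction.

Let $T=\widetilde U_N/(x^q)$. By the claim, the map of left modules $g\colon T^{n+1}\to T^{n+2}$ is injective and remains so after tensoring with any graded right $T$-module. Its cokernel is flat and finitely presented, hence projective. So the map splits.

Clear central denominators in a splitting and lift its entries to $U$. This gives a homogeneous matrix $h$ over $U$ such that $gh$ maps to $c\cdot\mathrm{id}$ over $U_N/(x^q)$, for some homogeneous $c\in Z_N\setminus(x^q)$. Then $gh$ acts injectively on $M_N^{n+1}$, and $\cone(gh)\in\sL$ by Lemma~\ref{lem:membership}.

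The last column of $g$ factors through a shift of $k$. Using (\ref{rank}) we obtain
\[
(n+1)\rho(k)=\rho(gh)\leq\rho(g)\leq(n+1)\rho(x)+\rho(k).
\]
The subcategory $\sL$ does not depend on $n$. Letting $n$ tend to infinity gives $\rho(k)\leq\rho(x)$.
\end{proof}

\begin{proof}[Completion of the proof of Theorem~\ref{thm:ci}]
Clearly (2) implies (3). Suppose that (3) holds, and let $\p$ be a prime. The category $\Db(\fmod R_\p)$ is a Verdier quotient of $\Db(\fmod R)$. By (\ref{permanence}), its thick subcategory generated by the residue field has enough rank functions. Up to equivalence, this subcategory is unchanged by completing $R_\p$.

If $R_\p$ were not a complete intersection, then (\ref{defL}) and Proposition~\ref{prop:invisible} would give a thick subcategory of it which is not rank-closed. Hence (1) holds.
\end{proof}

\end{document}
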